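\documentclass{amsart}
\title{There need not be a weakly MAD family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Convention}{Convention}
\newtheorem{Cor}{Corollary}
\newtheorem{Question}{Question}
\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\BS}{{\omega}^{\omega}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\V}{\mathbf{V}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cv}{cv}
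\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Fn}{Fn}
\begin{document}
\maketitle

\section{Weakly MAD families and ladders of ultrafilters}

\begin{Def}
Let $\A \subset \BS$ be an a.d.\ family, where functions are identified with their graphs. A set $X \subset \omega\times\omega$ avoids $\A$ if it is not almost covered by finitely many members of $\A$. We call $\A$ weakly MAD if for every sequence $\langle f_n : n \in \omega\rangle$ of functions avoiding $\A$, some $h \in \A$ has infinite intersection with $f_n$ for infinitely many $n$. It is strongly MAD if $h$ can always be chosen to do this for all $n$.
\end{Def}

Raghavan~\cite{R1} solved a problem of van Douwen by constructing, in ZFC, an a.d.\ family of functions which is maximal even with respect to infinite partial functions. He also showed that the strongly MAD families of Stepr\=ans~\cite{KSZ} have this property. Strongly MAD families exist under $\mathfrak b = \cont$~\cite{R2}, and it was left open whether ZFC produces them too. Fischer and Switzer~\cite{FS} introduced a further strengthening, the tight eventually different families, and asked whether there may be none. For families of sets the corresponding notions are the tight and the weakly tight families, studied by Hru\v s\'ak and Garc\'ia Ferreira~\cite{HG}; see \cite{BGHR} for a survey. Pelayo-G\'omez~\cite{PG} recently obtained a tight family from $\mathfrak d = \aleph_1$. Weakly tight families are much easier to come by: Raghavan and Stepr\=ans~\cite{RS} construct one from $\mathfrak s \leq \mathfrak b$ alone.

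We will prove that even weakly MAD families can fail to exist. More generally, it is consistent that no weakly tight MAD family is contained in an $F_\sigma$ ideal (Theorem~\ref{thm:main}). The proof uses no large cardinals, and the continuum is $\aleph_2$. In this section we set up the iteration and prove a partition theorem for certain chains of ultrafilters. In the next we use that theorem to copy a fixed obstruction to weak tightness into any given family.

\begin{Def}
For an a.d.\ family $\B$ on a countable set, $\I(\B)$ is the ideal generated by $\B$ and the finite sets. An infinite MAD family $\B$ is weakly tight if for every sequence of sets $X_n \notin \I(\B)$, some member of $\I(\B)$ has infinite intersection with infinitely many $X_n$. It is tight if some member of $\I(\B)$ has infinite intersection with all of them. Ideals are always proper and contain the finite sets.
\end{Def}

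\begin{Lemma}\label{lem:functions}
If $\A \subset \BS$ is weakly MAD, then $\B = \A \cup \{\{n\}\times\omega : n \in \omega\}$ is a weakly tight MAD family on $\omega\times\omega$ which is contained in an $F_\sigma$ ideal.
\end{Lemma}

\begin{proof}
Clearly $\A$ is infinite, so fix distinct $h_n \in \A$. Suppose that $g_n$, for $n \in \omega$, are infinite partial functions avoiding $\A$. As in \cite{R1}, extend $g_n$ to a total function $f_n$ by using the values of $h_n$. Some $h \in \A$ meets infinitely many $f_n$ in an infinite set. It then meets infinitely many $g_n$ in an infinite set, because $h = h_n$ for at most one $n$. In particular, every infinite partial function has infinite intersection with a member of $\A$, and so $\B$ is MAD.

If $X \notin \I(\B)$, then $X$ still contains an infinite partial function after finitely many members of $\A$ are removed from it. Hence infinitely many members of $\A$ meet $X$ in an infinite set, and a diagonalization gives a partial function inside $X$ which avoids $\A$. So $\B$ is weakly tight. Finally, the sets which for some $m$ have at most $m$ points in every column beyond the $m$th form an $F_\sigma$ ideal containing $\B$.
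\end{proof}

\begin{Convention}
The ground model $\V$ satisfies GCH and $\diamondsuit(S^2_1)$, where $S^2_1$ is the set of $\delta<\omega_2$ of cofinality $\omega_1$. The letters $i,j,\gamma,\zeta,\nu$ denote countable ordinals. Names for hereditarily countable sets are taken to be hereditarily countable.
\end{Convention}

Let $\BB_j$, for $j \leq \omega_1$, add Cohen reals $\langle c_i : i<j\rangle$. We define infinite sets $E_j \in \V^{\BB_j}$, all containing $0$. Put $E_0 = \omega$. Let $E_{j+1}$ consist of $0$ and the $n$th element of $E_j$ for each $n$ with $c_j(n)=1$. For limit $j$ fix a $\BB_j$-name for an infinite $E_j$ which is almost contained in all earlier $E_i$. A \emph{$j$-interval} is a set $[m,m')$ where $m$ and $m'$ are consecutive elements of $E_j$. If $i \leq j$, then almost every $j$-interval is a union of $i$-intervals.

\begin{Def}
$E_{j}$ is long over a model $M$ if for every $h \in \BS\cap M$ there are infinitely many $j$-intervals $[m,m')$ with $h(m)<m'$.

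A test is a family of non-empty finite subsets of $\omega$. A set $Y$ passes the test $R$ if $Y \setminus m$ contains a member of $R$ for every $m$. If $U$ is a non-principal ultrafilter, $R$ is $U$-positive if every member of $U$ passes it. We write $R[j]$ for the set of those members of $R$ which lie inside a single $j$-interval.
\end{Def}

By genericity $E_{j+1}$ is long over $\V^{\BB_j}$. We will often use the following observation.
\begin{equation}\label{eq:long}
\text{If $E_{j}$ is long over $M$, $Y,R \in M$ and $Y$ passes $R$, then $Y$ passes $R[j]$.}
\end{equation}

Our forcing is a finite support iteration $\langle \PP_\xi, \dot\QQ_\xi : \xi<\omega_2\rangle$ with $\PP_0 = \BB_{\omega_1}$. As in the matrix iterations of Blass and Shelah~\cite{BS} and of Brendle and Fischer~\cite{BF}, each stage is divided into $\omega_1$ levels, and $E_{j+1}$ is kept long over level $j$. We will need to choose the division afresh at each stage. The divisions will only cohere in the way that Todorcevic's function $\rho$ does~\cite{To}.

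With each $\xi$ we associate an ordinal $j(\xi)<\omega_1$ and, for $j \geq j(\xi)$, a countable set $a_j(\xi) \subset \xi$ and a name $\dot\QQ_{\xi,j}$. A countable set $a \subset \omega_2$ is \emph{$j$-closed} if every $\xi \in a$ satisfies $j \geq j(\xi)$ and $a \cap \xi = a_j(\xi)$. For such $a$, let $\PP_j(a)$ be the finite support iteration of $\BB_j$ followed by the $\dot\QQ_{\xi,j}$ for $\xi \in a$. We require the following.
\begin{enumerate}
\item[(I1)] The sets $a_j(\xi)$ are $j$-closed, they increase with $j$, and their union is $\xi$.
\item[(I2)] $\dot\QQ_{\xi,j}$ is a $\PP_j(a_j(\xi))$-name for a poset of hereditarily countable sets. These posets increase with $j$, the inclusions preserve order and incompatibility, and their union $\QQ_\xi$ is c.c.c.
\item[(I3)] Let $M$ be the extension by $\PP_j(a_j(\xi))$. Every maximal antichain of $\QQ_{\xi,j}$ in $M$ is predense in $\QQ_\xi$. If $H$ is $\QQ_\xi$-generic over $\V^{\PP_\xi}$, then $E_{j+1}$ is long over $M[H \cap \QQ_{\xi,j}]$.
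\end{enumerate}

\begin{Lemma}\label{lem:levels}
Let $a$ be $j$-closed.
\begin{enumerate}
\item $\PP_j(a)$ is a complete suborder of $\PP_{\omega_2}$, and $E_{j+1}$ is long over $\V^{\PP_j(a)}$.
\item If $j \leq j'$ and $b \supset a$ is $j'$-closed, then $\PP_j(a) \subset \PP_{j'}(b)$.
\item If $\langle a_i \rangle$ is an increasing sequence of $i$-closed sets with union $\alpha$, then, up to equivalence, each condition in $\PP_\alpha$ and each $\PP_\alpha$-name for a real belongs to $\PP_i(a_i)$ for all large $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (1) for $\PP_j(a\cap\alpha)$ and $\PP_\alpha$ by induction on $\alpha$. The step from $\xi$ to $\xi+1$ is trivial if $\xi \notin a$. If $\xi \in a$, then $a \cap \xi = a_j(\xi)$ and we use (I3); compare \cite{BF}. Let $\alpha$ be a limit and let $p \in \PP_\beta$ with $\beta<\alpha$. As supports are finite, a reduction of $p$ to $\PP_j(a\cap\beta)$ is also a reduction to $\PP_j(a\cap\alpha)$. Next let $\dot h$ be a $\PP_j(a\cap\alpha)$-name for a member of $\BS$, and force with $\PP_\beta$ below $p$. In the extension by $\PP_j(a \cap \beta)$ choose, for each $m$, a condition $r_m$ in the remainder of $\PP_j(a\cap\alpha)$ which forces a value $h'(m)$ for $\dot h(m)$. There are arbitrarily late $(j+1)$-intervals $[m,m')$ with $h'(m)<m'$, and each $r_m$ is compatible with the $\PP_\beta$-generic filter. This proves (1).

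Clause (2) follows from (I2) by induction. Clause (3) follows by induction on $\alpha$ from (I2) and the c.c.c., because each $\xi<\alpha$ satisfies $a_i \cap \xi = a_i(\xi)$ for all large $i$.
\end{proof}

Every $\PP_\xi$ with $\xi<\omega_2$ has size $\aleph_1$, so CH holds in all intermediate models. For $j \geq j(\xi)$ put $\bar a_j(\xi) = a_j(\xi)\cup\{\xi\}$. Write $\PP(j,\xi)$ for $\PP_j(\bar a_j(\xi))$, write $W(j,\xi)$ for the extension by this poset, and let $\eta \leq_j \xi$ mean $\eta \in \bar a_j(\xi)$. The relation $\leq_j$ is transitive and increases with $j$.

A countable set $s$ is a \emph{$j$-chain} if $\eta \leq_j \xi$ whenever $\eta \leq \xi$ are in $s$. In that case $\bigcup_{\xi\in s}\bar a_j(\xi)$ is $j$-closed. Every countable set is a $j$-chain for all large $j$. It follows that, given a $j$-chain $s \subset \xi$, we can satisfy (I1) with $j(\xi) = j$ and $s \subset a_j(\xi)$. Indeed, list $\xi$ in order type at most $\omega_1$, and add its elements to $s$ one at a time, waiting each time for a level at which the enlarged set is a chain. At limit levels take unions, and let $a_i(\xi)$ be the $i$-closed set generated by the chain reached at level $i$.

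We call $\xi$ a \emph{Cohen stage} if $\QQ_{\xi,j} = \Fn((j+1)\times\omega_1,2)$ for all $j \geq j(\xi)$. Then (I2) and (I3) hold. For the last part of (I3), take a condition $q$ and a name $\dot h \in M$, and choose in $M$, for each $m$, an extension of $q \restrict ((j+1)\times\omega_1)$ deciding $\dot h(m)$. Then argue as in the preceding proof.

\begin{Convention}\label{conv:book}
Every $\xi \notin S^2_1$ is a Cohen stage. By bookkeeping we arrange that for every $j$ and every $j$-chain $s$ there is a Cohen stage $\xi$ with $j(\xi) = j$ and $s \subset a_j(\xi)$.
\end{Convention}

The iterands at stages in $S^2_1$ will be specified in the next section. They are built from the following objects.

\begin{Def}
A ladder is a sequence $\langle (\xi_j,\dot U_j) : j_0 \leq j<j^*\rangle \in \V$, with $j_0 < j^* \leq \omega_1$, which has the following properties.
\begin{enumerate}
\item Each $\xi_j$ is a Cohen stage with $j(\xi_j) \leq j$, and $\xi_i \leq_j \xi_j$ for $i<j$. We put $W_j = W(j,\xi_j)$.
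\item $\dot U_j$ is a $\PP(j,\xi_j)$-name for a non-principal ultrafilter of $W_j$.
\item For $j>j_0$ let $\T_j$ be the set of all tests $R[i+1]$, where $j_0 \leq i<j$ and $R \in W_i$ is $U_i$-positive. Call a set $j$-large if it passes every test in $\T_j$. It is forced that $U_j$ consists of $j$-large sets. Moreover, in the poset of $j$-large sets of $W_j$ ordered by inclusion, $U_j$ meets every dense set which is definable with parameters over $(H(\omega_1),\in,\T_j)^{W_j}$.
\end{enumerate}
\end{Def}

We refer to the last clause as the genericity of $U_j$. If $i<j$ and $C \in U_i$, then the singletons from $C$ form a $U_i$-positive test. So $\omega\setminus C$ is not $j$-large, and $U_i \subset U_j$. Every $U_i$-positive test in $W_i$ is also $U_j$-positive.

Changing finitely many members of a test will never matter. Up to such a change, every test in $\T_j$ has all its members inside single $j$-intervals, and it has the form $R[i+1]$ for any sufficiently large $i<j$ that we like. Consequently, for any finitely many tests in $\T_j$ there is one test in $\T_j$ almost every member of which contains a member of each of them.

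A family $\K$ of finite sets is \emph{branching} if it is non-empty, it is closed under subsets, and for all $s \in \K$, $T \in \T_j$ and $m \in \omega$ there is $z \in T$ with $\min z>m$ and $s \cup z \in \K$.

\begin{Lemma}\label{lem:large}
Let $j>j_0$. Suppose that a ladder is given below $j$ and that $\xi_j$ satisfies clause (1). Then the following hold in $W_j$.
\begin{enumerate}
\item $\omega$ is $j$-large. If $Y_0 \cup Y_1$ is $j$-large, then so is $Y_0$ or $Y_1$.
\item If $\K$ is branching, there is a $j$-large $Y$ with $[Y]^{<\omega} \subset \K$.
\item If $C_0 \supset C_1 \supset \dotsb$ are $j$-large, there is a $j$-large $Y \subset C_0$ such that $Y \setminus n \subset C_n$ whenever $Y$ meets a $j$-interval $[m,n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
That $\omega$ is $j$-large follows from \eqref{eq:long}. Suppose that $Y_k$ does not pass $R_k[i+1] \in \T_j$, for $k<2$. Let $R$ consist of the finite sets $t$ such that whenever $t = t_0 \cup t_1$, some $t_k$ contains a member of $R_k$. If some $C \in U_i$ contained no member of $R$, then by compactness we could write $C = C_0 \cup C_1$ in $W_i$, with no member of $R_k$ inside $C_k$. This is impossible, as $U_i$ is an ultrafilter. So $R[i+1] \in \T_j$, and $Y_0 \cup Y_1$ does not pass this test.

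For (2), note that the $\omega_1$ Cohen reals added by $\{j\}\times\omega_1$ at stage $\xi_j$ are generic over an intermediate model which contains $\T_j$. Only countably many of them are needed to obtain $\K$. A further one yields a generic sequence of end extensions in $\K$, and its union is $j$-large.

For (3), apply (2) to the finite subsets of $C_0$ that have the stated property.
\end{proof}

By (3) and CH, any $j$-large set in $W_j$ belongs to an ultrafilter $U_j$ as in the definition of a ladder. Together with Convention~\ref{conv:book}, this shows that every countable ladder can be extended by one level. It can also be extended so that some $\xi_j$ exceeds any given $\eta<\omega_2$. To see this, pick a Cohen stage $\xi$ above $\eta$ and above the last ordinal $\xi'$ of the ladder, and keep using $\xi'$ until a level $j$ is reached with $\xi' \leq_j \xi$.

\begin{Lemma}\label{lem:generic}
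Let $j>j_0$ be a level of a ladder.
\begin{enumerate}
\item If $\langle C_n : n \in \omega\rangle \in W_j$ is a sequence in $U_j$, there is $Y \in U_j$ with $Y \subset C_0$ such that $Y \setminus n \subset C_n$ whenever $Y$ meets a $j$-interval $[m,n)$.
\item Let $R \in W_j$ be $U_j$-positive. For $C \in U_j$, let $\K_0$ be the family of finite subsets of $C$ containing no member of $R$. Let $\K_{\beta+1}$ consist of those $s \in \K_\beta$ such that for all $T \in \T_j$ and $m \in \omega$ there is $z \in T$ with $\min z>m$ and $s \cup z \in \K_\beta$. Take intersections at limits. Then $C$ can be chosen so that some $\K_\beta$ is empty.
\item In any outer model, a $j$-large set which is almost contained in every member of $U_j$ passes every $U_j$-positive test in $W_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:large}, every $j$-large set has a $j$-large subset which is either disjoint from some $C_n$ or is as in (1). So (1) follows from genericity. Genericity also gives $C \in U_j$ such that every $j$-large subset of $C$ in $W_j$ contains a member of $R$. The families $\K_\beta$ are closed under subsets. If they stabilized at a non-empty family, it would be branching, contrary to Lemma~\ref{lem:large}(2). This proves (2). Finally, if a $j$-large $Y \subset C$ in an outer model contained no member of $R$, then by induction $[Y]^{<\omega} \subset \K_\beta$ for all $\beta$. Applying this to the tails of a set gives (3).
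\end{proof}

We now come to the partition theorem. It is related to the dichotomy of Gasparis~\cite{Ga} for hereditary families, and to the polarized partition theorems of Di Prisco and Todorcevic~\cite{DT}. The difference is that we may not pass to arbitrary infinite subsets, since all tests from lower levels have to be respected.

\begin{Convention}
Fix a ladder and an ordinal $\gamma>j_0$. The $\gamma$-intervals will be called blocks. A set is thin if it has at most one point in each block. We write $\hat A$ for the union of the blocks that meet $A$.
\end{Convention}

\begin{Def}
Let $\N$ be a family of finite sets. We say that $\N$ covers $Y$ if every finite thin subset of $Y$ is in $\N$. We say that $\N$ spans a finite set $t$ if there is a family $\N' \subset \N$ of thin subsets of $t$ such that $\emptyset \in \N'$, and for every $x \in \N'$ and every block $I$ which meets $t$ and lies beyond $x$, there is $y \in I \cap t$ with $x \cup\{y\} \in \N'$.

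For a test $R$, let $\cv(\N,R)$ be the set of members of $R$ covered by $\N$. Let $\spn(\N,R)$ be the set of finite sets which are spanned by $\N$ and contain a member of $R$.

Let $R,R' \in W_j$ be $U_j$-positive and let $r \geq 1$. We say that $R'$ $r$-controls $R$ at level $j$ if for all $\N_1,\dots,\N_r \in W_j$,
\[
\text{if every $\spn(\N_l,R')$ is $U_j$-positive, then so is $\cv(\N_1\cap\dots\cap\N_r,R)$.}
\]
\end{Def}

Write $\N/x$ for $\{x' : x \cup x' \in \N\}$. Suppose that $\N$ spans $t$ with witness $\N'$. Then $\N$ spans $t \cap J$ for every union of blocks $J$. Also, if $n \in E_\gamma$, $x \in \N'$ and $x \subset n$, then $\N/x$ spans $t \setminus n$.

\begin{Lemma}\label{lem:persist}
Suppose that $\gamma \leq i<j$ and that $R'$ $r$-controls $R$ at level $i$. Then $R'[i+1]$ $r$-controls $R[i+1]$ at level $j$.
\end{Lemma}

\begin{proof}
We use induction on $j$. Put $L = R[i+1]$ and $L' = R'[i+1]$. First we claim that for each $T \in \T_j$ there is $T^* \in \T_j$ such that, for any families $\N_1,\dots,\N_r$ whatsoever, each member of $T^*$ contains either
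\begin{enumerate}
\item[(a)] a member of $\cv(\bigcap_l\N_l,L)$, or
\item[(b)] for some $l$, a member of $T$ that has no subset in $\spn(\N_l,L')$.
\end{enumerate}
We may assume that $T = T_0[\nu+1]$, where $i \leq \nu<j$ and $T_0 \in W_\nu$ is $U_\nu$-positive. Let $(\bar L,\bar L')$ be $(R,R')$ if $\nu = i$, and $(L,L')$ otherwise. In both cases $\bar L'$ $r$-controls $\bar L$ at level $\nu$. Let $T_1 \in W_\nu$ consist of the finite sets which, for all $\N_1,\dots,\N_r$, satisfy (a) or (b) with $\bar L,\bar L',T_0$ in place of $L,L',T$.

Suppose that some $C \in U_\nu$ contains no member of $T_1$. By compactness there are $\N_1,\dots,\N_r \in W_\nu$ for which both alternatives fail for all finite subsets of $C$. Then $\cv(\bigcap_l\N_l,\bar L)$ is not $U_\nu$-positive. So for some $l$ there is $C' \subset C$ in $U_\nu$ with no subset in $\spn(\N_l,\bar L')$. But $C'$ contains a member of $T_0$, which is a contradiction. Thus $T_1$ is $U_\nu$-positive, and $T^* = T_1[\nu+1]$ proves the claim.

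Now let $\N_1,\dots,\N_r \in W_j$, and suppose that $C \in U_j$ contains no member of $\cv(\bigcap_l\N_l,L)$. Let $Y \subset C$ be $j$-large. By the claim, for each $T \in \T_j$ there is $l$ such that $Y$ contains arbitrarily late members of $T$ with no subset in $\spn(\N_l,L')$. One $l$ works for all $T$, because finitely many tests in $\T_j$ can be merged into one. Hence the finite subsets of $Y$ whose intersection with each $j$-interval has no subset in $\spn(\N_l,L')$ form a branching family. Lemma~\ref{lem:large}(2) gives a $j$-large $Y' \subset Y$ with the same property.

After deleting finitely many points, we may assume that each $j$-interval meeting $Y'$ is a union of blocks, and that each member of $L'$ inside $Y'$ lies in one $j$-interval. Then $Y'$ has no subset $t$ in $\spn(\N_l,L')$ at all, since the intersection of $t$ with a suitable $j$-interval would be another. Such sets $Y'$ are dense below $C$, so one of them is in $U_j$. Therefore some $\spn(\N_l,L')$ is not $U_j$-positive.
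\end{proof}

\begin{Theorem}\label{thm:ramsey}
Let $j \geq \gamma$ be a level of the ladder and let $r \geq 1$. Every $U_j$-positive test in $W_j$ is $r$-controlled at level $j$ by some test.
\end{Theorem}

\begin{proof}
We use induction on $j$, and work in $W_j$. Positive means $U_j$-positive. Note first that if $\spn(\N,R')$ is positive for some $R'$, then $\emptyset \in \N$ and $\{y : \{y\} \in \N\} \in U_j$. So a positive test almost all of whose members lie inside single blocks $r$-controls itself. It follows that every $T \in \T_j$ is $r$-controlled by some $T' \in \T_j$. For $j = \gamma$ this is the remark just made, and for $j>\gamma$ it follows from the induction hypothesis and Lemma~\ref{lem:persist}.

Let $R$ be positive, and let $C_*$ and $\K_\beta$ be the set and the families given by Lemma~\ref{lem:generic}(2). For finite $s \subset C_*$, let $R_s$ be the test consisting of the non-empty $t$ such that $s \cup t$ contains a member of $R$. We show that $R_s$ is $r$-controlled for every $r$, by induction on the least $\beta$ with $s \notin \K_\beta$. The case $s = \emptyset$ gives the theorem. If $\beta = 0$, then $R_s$ contains all singletons, and the test of all singletons $r$-controls it.

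Otherwise $\beta$ is a successor, and there are $T \in \T_j$ and $m$ such that the induction hypothesis applies to $s \cup z$ for all $z \in T$ with $z \subset C_* \setminus m$. Let $T' \in \T_j$ $r$-control $T$. For each $n$ choose a positive test $R'_n$ which $r2^n$-controls $R_{s\cup z}$ for each of the finitely many such $z$ with $z \subset n$. This is possible because a controlling test may be replaced by any positive test whose members contain members of it. For the same reason we may assume that each member of $R'_{n+1}$ contains a member of $R'_n$. Let $R'$ consist of all sets $t_1 \cup t_2$, where $t_1 \in T'$ lies in a $j$-interval $[n^-,n)$, $t_2 \in R'_n$ and $\min t_2 \geq n$. This is a positive test. We will show that it $r$-controls $R_s$.

Suppose that $\spn(\N,R')$ is positive. Then so is $\spn(\N,R'_n)$ for every $n$. Let $\N^*$ consist of $\emptyset$ and of all non-empty sets $x$ lying in a $j$-interval $[n^-,n)$ such that $\spn(\N/x,R'_n)$ is positive. We claim that $\spn(\N^*,T')$ is positive.

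Let $C \in U_j$. For each $j$-interval $[n^-,n)$, choose $C_n \in U_j$ which contains no member of $\spn(\N/x,R'_n)$ for any $x \subset [n^-,n)$ outside $\N^*$. By Lemma~\ref{lem:generic}(1) there is $Y \subset C$ in $U_j$ such that $Y \setminus n \subset C_n$ whenever $Y$ meets $[n^-,n)$. We may assume that all $j$-intervals meeting $Y$ are unions of blocks. Take $t \subset Y$ which is spanned by $\N$, with witness $\N'$, and contains some $t_1 \cup t_2 \in R'$. Let $J = [n^-,n)$ be the $j$-interval containing $t_1$. If $x \in \N'$ and $x \subset J$, then $t \setminus n$ belongs to $\spn(\N/x,R'_n)$ and is contained in $C_n$. So $x \in \N^*$. Thus $\N^*$ spans $t \cap J$, which contains $t_1$. This proves the claim.

Now suppose that $\spn(\N_l,R')$ is positive for $l = 1,\dots,r$, and let $C \in U_j$. By the claim and the choice of $T'$, there is $z \in T$ with $z \subset (C \cap C_*) \setminus m$ which lies in a $j$-interval $[n^-,n)$ and is covered by every $\N_l^*$. So $\spn(\N_l/x,R'_n)$ is positive for every $l$ and every thin $x \subset z$. There are at most $r2^n$ such pairs. Hence there is $t \subset C \setminus n$ in $R_{s\cup z}$ which is covered by all the families $\N_l/x$. Then $z \cup t \in R_s$, and every $\N_l$ covers $z \cup t$.
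\end{proof}

\begin{Cor}\label{cor:ramsey}
Let $j \geq \gamma$ and $\N \in W_j$. Either $\N$ covers a member of $U_j$, or there are $C \in U_j$ and a $U_j$-positive test $R' \in W_j$ such that no subset of $C$ is in $\spn(\N,R')$.
\end{Cor}

\begin{proof}
If the first alternative fails, the non-empty finite sets not covered by $\N$ form a $U_j$-positive test $R$ with $\cv(\N,R) = \emptyset$. Let $R'$ $1$-control $R$.
\end{proof}

\section{A model without weakly MAD families}

At a stage $\delta \in S^2_1$ we will guess a MAD family, and use one of two posets built from a ladder. The first adds a set which no member of the family can catch. When this cannot be done, the second copies a fixed obstruction into the family. The plan of guessing an object and attaching to it an obstruction which survives the rest of the iteration is familiar from the work of Hru\v s\'ak and Ramos-Garc\'ia~\cite{HR}.

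\begin{Convention}
A ladder for $\delta$ is a ladder of length $\omega_1$ whose ordinals $\xi_j$ are below $\delta$ and cofinal in $\delta$. When such a ladder is used at stage $\delta$, we put $a_j(\delta) = \bar a_j(\xi_j)$ and $U = \bigcup_j U_j$. Then (I1) holds, and the model $M$ in (I3) is $W_j$.
\end{Convention}

Every member of $U$ is $j$-large for every $j>j_0$. The \emph{Mathias iterand} of the ladder has $j(\delta) = j_0$, and $\QQ_{\delta,j}$ is Mathias forcing relative to $U_j$, computed in $W_j$.

\begin{Lemma}\label{lem:mathias}
The Mathias iterand satisfies (I2) and (I3). Suppose that it is used at stage $\delta$, and let $X$ be the generic set. Suppose that $\delta \leq_\nu \xi$ and that $A \in W(\nu,\xi)$ is infinite. If blocks are defined with $\gamma = \nu+1$, then $X \cap \hat A$ is $j$-large for every $j>j_0$.
\end{Lemma}

\begin{proof}
Clause (I2) is clear. Fix a condition $(s,C)$ with $C \in U$. Given a maximal antichain of $\QQ_{\delta,j}$ in $W_j$, let $R$ consist of the non-empty $t$ beyond $s$ such that some condition in $\QQ_{\delta,j}$ with stem $s \cup t$ extends a member of the antichain. This test is $U_j$-positive. So $C$ contains a member of it, and the antichain is predense in $\QQ_\delta$. Given a name $\dot h \in W_j$ for an increasing function, use instead the $t$ such that some condition with stem $s \cup t$ forces $\dot h(\min t)<\max t$. This test is $U_j$-positive too, so $C$ contains members of it inside arbitrarily late $(j+1)$-intervals. This gives (I3).

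Put $Y = X \cap \hat A$. For $i \geq \nu$, the model $W(i,\xi)$ contains $W_i$, $X$ and $A$, and $E_{i+1}$ is long over it. We show by induction on $i \geq \nu$ that $Y$ passes $R[i+1]$ for every $U_i$-positive $R \in W_i$. This suffices, since every test in $\T_j$ has this form up to finitely many members. If $i = \nu$, then $X$ passes $R$ by genericity. So infinitely many blocks contain both a point of $A$ and a member of $R$ which is a subset of $X$, as required. If $i>\nu$, then $Y$ is $i$-large by the induction hypothesis, and it is almost contained in every member of $U_i$. By Lemma~\ref{lem:generic}(3) it passes $R$. As $Y \in W(i,\xi)$, \eqref{eq:long} shows that it passes $R[i+1]$.
\end{proof}

We next describe the obstruction. It combines a gap with a variant of the examples of Nyikos~\cite{Ny}. Choose names for sets $S_j \in \V^{\BB_j}$, with $S_j \cap E_j = \emptyset$, such that
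\[
S_j \setminus E_i =^* S_i \quad\text{whenever } i<j.
\]
Start with $S_0 = \emptyset$. Put $S_{j+1} = S_j$ if $j$ is even, and $S_{j+1} = S_j \cup (E_j \setminus E_{j+1})$ if $j$ is odd. At a limit there are only countably many requirements, and they agree modulo finite sets, so they can be met by a diagonalization. Modulo finite sets, the $S_j$ increase and the $S_j \cup E_j$ decrease. Let $\Omega = \{(n,k) : n<k<\omega\}$, and put
\begin{align*}
D_j &= \{(n,k) \in \Omega : k \in S_j \cup E_j \text{ and $n,k$ lie in different $j$-intervals}\},\\
B_{j+1} &= D_j \setminus D_{j+1}.
\end{align*}
The sets $D_j$ decrease modulo finite sets, and $D_j \in \V^{\BB_j}$. If $i$ is even, then $B_{i+1}$ contains every $(n,k) \in \Omega$ with $k \in E_i \setminus E_{i+1}$.

\begin{Lemma}\label{lem:obstruction}
The following hold in $\V^{\PP_{\omega_2}}$.
\begin{enumerate}
\item If $Z \subset \omega$ has infinite intersection with every $E_i$, then it has infinite intersection with some $S_\zeta$.
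\item Let $Z \subset \Omega$ and $\zeta<\omega_1$. Suppose that for infinitely many $n$ there are infinitely many $k \in S_\zeta$ with $(n,k) \in Z$. Then $Z \cap B_{i+1}$ is infinite for all large $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:levels}, for all large $i$ there is a model containing $Z$, $E_i$ and $S_i$ over which $E_{i+1}$ is long. In (1) take such an $i$ which is odd. Infinitely many $(i+1)$-intervals contain a point of $Z \cap E_i$ other than their left endpoint, and these points are in $S_{i+1}$. In (2) take such an $i \geq \zeta$. For each $m$ there is $(n,k) \in Z \cap D_i$ with $n \geq m$. So infinitely many $(i+1)$-intervals contain both coordinates of such a pair, and then the pair is not in $D_{i+1}$.
\end{proof}

\begin{Def}
Let $\D$ be a set of pairs, each consisting of a condition and a name for a subset of $\omega$. Let $\gamma>j_0$. A level $j$ of a ladder is a $\gamma$-hit for $\D$ if $j = i+1$ for an even $i \geq \gamma$, and there are $(q,\dot M) \in \D$ and $\dot A$ such that $q \in \PP(j,\xi_j)$, both names are $\PP(j,\xi_j)$-names, and $q$ forces that
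\[
A \subset M, \qquad A \subset^* C \text{ for all } C \in U_i, \qquad \hat A \in U_j.
\]
Here $\hat A$ is computed from the $\gamma$-intervals.
\end{Def}

Suppose we are given $\D$, $\gamma$ and a ladder for $\delta$. In $\V$, choose witnesses $q_j,\dot M_j,\dot A_j$ for each $\gamma$-hit $j$. Let $\Gamma$ be the set of those $\gamma$-hits for which $q_j$ is in the generic filter. We now define the \emph{copying iterand}, for which $j(\delta) = \gamma$. Identify $\Omega$ with $\omega$ by a fixed bijection in $\V$.

A \emph{stem} is a finite sequence $\langle (y_l,\epsilon_l) : l<n\rangle$, where $\epsilon_l \in 2$ and the $y_l$ lie in strictly increasing blocks. There are three kinds of \emph{promises} about an entry $(y_l,\epsilon_l)$.
\begin{enumerate}
\item[(P1)] For $i \geq \gamma$ and $C \in U_i$, the promise of level $i$ that $y_l \in \hat C$.
\item[(P2)] For $i \geq \gamma$ and $C \in U_i$, the promise of level $i$ that $y_l \in C$ if $\epsilon_l = 1$ and $l \in D_i$.
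\item[(P3)] For $j \in \Gamma$, the promise of level $j$ that $y_l \in A_j$ if $\epsilon_l = 1$ and $l \in B_j$.
\end{enumerate}
A condition is a pair $(\sigma,F)$, where $\sigma$ is a stem and $F$ is a finite set of promises. We put $(\tau,F') \leq (\sigma,F)$ if $\tau$ extends $\sigma$, $F' \supset F$, and the new entries of $\tau$ obey $F$. The poset $\QQ_{\delta,j}$ consists of the conditions whose promises have level at most $j$. It belongs to $W_j$. Conditions with the same stem are compatible, and (I2) is clear. Every stem can be lengthened so as to obey a given $F$, by using entries with $\epsilon_l = 0$.

\begin{Lemma}\label{lem:points}
For every finite set of levels there is $l_0$ with the following property. If $F$ is a finite set of promises with these levels, there is $C^* \in U$ such that for every $l \geq l_0$ and every block $I$ meeting $C^*$, some entry $(y,1)$ with $y \in I$ obeys $F$ at position $l$.
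\end{Lemma}

\begin{proof}
Consider the sets $D_i$, where $i$ or $i+1$ is one of the given levels. Choose $l_0$ so that beyond $l_0$ these sets decrease, with no exceptions. Let $C^* \in U$ be contained in all the sets $C$ mentioned in $F$. For each promise (P3) in $F$, say of level $j$, the set $A_j$ is almost contained in every member of $U_{j-1}$, and $\hat A_j \in U$. So we may shrink $C^*$ until each block meeting it contains a point of $A_j$ which lies in all the sets $C$ mentioned by promises in $F$ of level below $j$.

A position $l \geq l_0$ belongs to $B_j$ for at most one such $j$. If it does, use the point just described. This works because $l \notin D_i$ for the given levels $i \geq j$. Otherwise use any point of $I \cap C^*$.
\end{proof}

The next lemma is the reason for proving Theorem~\ref{thm:ramsey}. The promises of high level dictate the points $y_l$, and we must meet the dense sets of low level in spite of them.

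\begin{Lemma}\label{lem:copy}
The copying iterand satisfies (I3).
\end{Lemma}

\begin{proof}
Fix $j \geq \gamma$ and a condition $(\sigma,F)$. Extending it, we may assume that $|\sigma| \geq l_0$, where $l_0$ is chosen as in the preceding proof for the levels in $F$ together with $j$. Let $R \in W_j$ be a set of stems properly extending $\sigma$. Suppose that every finite set of promises of level at most $j$ is obeyed by the new entries of some member of $R$. We claim that there are arbitrarily late $(j+1)$-intervals $J$ for which some member of $R$ has new entries which obey $F$ and whose points $y_l$ all lie in $J$.

Let $F_0$ be the set of promises in $F$ of level at most $j$. Call a finite thin set $x$, listed increasingly as $x_{|\sigma|},\dots,x_{n-1}$, \emph{good} if there is $\tau = \langle (y_l,\epsilon_l) : l<n\rangle \in R$ such that the new entries of $\tau$ obey $F_0$ and, for $|\sigma| \leq l<n$,
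\[
\text{$y_l$ is in the block of $x_l$, and $y_l = x_l$ if $\epsilon_l = 1$ and $l \in D_j$.}
\]
Let $\N \in W_j$ be the family of finite thin sets which are not good. If $C \in U_j$, then some member of $R$ obeys $F_0$ together with the promises (P1) and (P2) of level $j$ for $C$. This yields a good subset of $C$. So $\N$ covers no member of $U_j$. Let $C \in U_j$ and $R'$ be given by Corollary~\ref{cor:ramsey}.

Apply Lemma~\ref{lem:points} to $F$ together with the promise (P2) of level $j$ for $C$. We get $C^* \in U$, which we may take to be a subset of $C$. For $l \geq |\sigma|$ and a block $I$ meeting $C^*$, choose $y(l,I) \in I \cap C$ as follows. If $l \in D_j$, take the point provided by that lemma, and otherwise take any point. Since $C^*$ passes $R'[j+1]$, there is $t' \in R'$ with $t' \subset C^*$ lying in a $(j+1)$-interval $J$ as late as we like. We may assume that $J$ is a union of blocks beyond those used by $\sigma$.

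Put $t = C \cap \widehat{t'}$. By the choice of $C$ and $R'$, the family $\N$ does not span $t$. Let $\N'$ consist of all sets $\{y(l,I_l) : |\sigma| \leq l<n\}$, where $n \geq |\sigma|$ and $\langle I_l\rangle$ is an increasing sequence of blocks meeting $t$. If $\N' \subset \N$, it would witness that $\N$ spans $t$. So some $x \in \N'$ is good. Let $\tau \in R$ witness this.

The new points of $\tau$ lie in $J$, and its new entries obey $F_0$. They obey the promises (P1) in $F$ because their blocks meet $C^*$. The remaining promises in $F$ are of kind (P2) or (P3) and have level above $j$. By the choice of $l_0$, they concern only entries with $\epsilon_l = 1$ and $l \in D_j$. For those entries $y_l = y(l,I_l)$, which obeys $F$. This proves the claim.

Given a maximal antichain of $\QQ_{\delta,j}$ in $W_j$, apply the claim to the stems, properly extending $\sigma$, of the conditions in $\QQ_{\delta,j}$ that lie below a member of the antichain. It follows that $(\sigma,F)$ is compatible with a member of the antichain. Given a name $\dot h \in W_j$ for an increasing function, apply the claim to the stems $\tau$, properly extending $\sigma$, of the conditions in $\QQ_{\delta,j}$ that force $\dot h(y_{|\sigma|})<y_{|\tau|-1}$. We obtain an extension of $(\sigma,F)$ forcing $\dot h(m)<m'$, where $J = [m,m')$. So (I3) holds.
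\end{proof}

The generic sequence for the copying iterand gives a one-to-one partial function $e$ from $\Omega$ to $\omega$, defined by $e(l) = y_l$ when $\epsilon_l = 1$. By (P3) and Lemma~\ref{lem:points}, density arguments give the following.
\begin{equation}\label{eq:copy}
\begin{gathered}
e[B_j] \subset^* A_j \text{ for all } j \in \Gamma, \text{ and}\\
\dom(e) \text{ has infinite intersection with every infinite subset of $\Omega$ in } \V^{\PP_\delta}.
\end{gathered}
\end{equation}

\begin{Theorem}\label{thm:main}
If ZFC is consistent, then so is ZFC together with $\cont = \aleph_2$ and the statement that no weakly tight MAD family is contained in an $F_\sigma$ ideal.
\end{Theorem}

\begin{proof}
We first complete the definition of the iteration. List $H(\omega_2)$ in order type $\omega_2$, and let $H_\delta$ be the set of its first $\delta$ elements. We take names for ultrafilters to be of size $\aleph_1$, so that ladders belong to $H(\omega_2)$. Using $\diamondsuit(S^2_1)$, fix $\ell_\delta \in H_\delta$ and $\D_\delta \subset H_\delta$ such that for all $\ell \in H(\omega_2)$ and $\D \subset H(\omega_2)$ there are stationarily many $\delta \in S^2_1$ with $\ell_\delta = \ell$ and $\D_\delta = \D \cap H_\delta$. At stage $\delta \in S^2_1$ we consider only ladders which extend $\ell_\delta$ and use stages below $\delta$. Hits are taken for $\D_\delta$.

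\emph{Case 1.} For some $\gamma > j_0$ there is a ladder for $\delta$ with uncountably many $\gamma$-hits. We use the copying iterand of one such ladder and $\gamma$.

\emph{Case 2.} Case 1 fails, but there is a ladder for $\delta$ with the following property. For each $\gamma>j_0$ it has a countable initial segment in $H_\delta$, no extension of which in $H_\delta$ has a $\gamma$-hit among its new levels. We use the Mathias iterand of one such ladder.

In all other cases $\delta$ is a Cohen stage. By Lemmas~\ref{lem:mathias} and \ref{lem:copy}, (I1)--(I3) hold throughout. The forcing $\PP_{\omega_2}$ is c.c.c.\ and forces $\cont = \aleph_2$.

Suppose that $p$ forces that $\dot\A$ is a weakly tight MAD family on $\omega$ contained in an $F_\sigma$ ideal $\dot\I$. Write $\I = \bigcup_n K_n$, where each $K_n$ is compact and closed under subsets. By Lemma~\ref{lem:levels} there are a Cohen stage $\xi_{j_0}$ and a level $j_0$ such that $W(j_0,\xi_{j_0})$ contains a code for $\langle K_n : n \in \omega\rangle$. Let $\dot U_{j_0}$ name a non-principal ultrafilter of this model which $p$ forces to be disjoint from $\I$. This gives a ladder $\ell$ with a single level. For each $n$, the non-empty finite sets outside $K_n$ form a $U_{j_0}$-positive test. Hence, below $p$, in every ladder extending $\ell$ all the $U_j$ are disjoint from $\I$.

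Let $\D$ be the set of pairs $(q,\dot M)$ with $q \leq p$ and $q \Vdash \dot M \in \dot\A$. Choose $\delta \in S^2_1$ with $\ell_\delta = \ell$ and $\D_\delta = \D \cap H_\delta$ such that $H_\delta \cap \omega_2 = \delta$, $H_\delta$ is closed under countable sequences, and $H_\delta$ is elementary in $H(\omega_2)$ with predicates for the iteration, for $\D$, for ladders and for hits. Then a ladder in $H_\delta$ has the same hits for $\D$ as for $\D_\delta$.

We check that Case 1 or Case 2 applies at $\delta$. Let $\mathbb L$ be the set of countable ladders in $H_\delta$ which extend $\ell$. It is closed under unions of countable chains. By elementarity, each member of $\mathbb L$ has proper extensions in $\mathbb L$ which reach arbitrarily high below $\delta$. Suppose that, for some $\gamma$ and some member of $\mathbb L$, every extension in $\mathbb L$ of that member can be extended further in $\mathbb L$ with a new $\gamma$-hit. Then a recursion of length $\omega_1$ produces a ladder as in Case 1. If not, then for each $\gamma>j_0$ the members of $\mathbb L$ with no such extension are dense. A recursion of length $\omega_1$ through these $\aleph_1$ dense sets produces a ladder with the property in Case 2.

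Suppose that Case 2 applies, and let $X$ be the Mathias real added at $\delta$. Since $\A$ is MAD, there is a name $\dot M$ such that $p$ forces that $M \in \A$ and that $A = M \cap X$ is infinite. Choose a Cohen stage $\xi>\delta$ and a level $\nu$ such that $\delta \leq_\nu \xi$, $p \in \PP(\nu,\xi)$, and $\dot M$ is a $\PP(\nu,\xi)$-name. Put $\gamma = \nu+1$, and let $\ell' \in H_\delta$ be the initial segment which Case 2 provides for $\gamma$. Take an even $i \geq \gamma$ beyond the levels of $\ell'$, and cut the ladder used at $\delta$ after level $i$.

We add a level $j = i+1$ to this shortened ladder, using the Cohen stage $\xi$. This is legitimate because $\xi_i \leq_j \delta \leq_j \xi$. By Lemma~\ref{lem:mathias}, $p$ forces that $X \cap \hat A$ is $j$-large, and this set belongs to $W(j,\xi)$. So we can choose the new ultrafilter so that $p$ forces it to contain $\hat A$. Also $A \subset X \subset^* C$ for all $C \in U_i$. Thus $j$ is a $\gamma$-hit for $\D$ in an extension of $\ell'$. By elementarity there is an extension of $\ell'$ in $H_\delta$ with a new $\gamma$-hit. This contradicts the choice of $\ell'$.

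So Case 1 applies. All the $q_j$ are below $p$, and by the c.c.c.\ some extension of $p$ forces that $\Gamma$ is uncountable. Work in a generic extension by $\PP_{\omega_2}$ below it. For $j \in \Gamma$, the set $A_j$ is an infinite subset of $M_j \in \A$. Since $M_j \in \I \cap W_j$, its complement is in $U_j$. So $A_{j'} \cap M_j$ is finite for every $j'>j$ in $\Gamma$, and the sets $M_j$ are distinct. Therefore
\begin{equation}\label{eq:finite}
\text{each $Z \in \I(\A)$ has infinite intersection with only finitely many $A_j$.}
\end{equation}

For $n \in \omega$ and $\zeta<\omega_1$ put $X_{n,\zeta} = e[\{n\}\times S_\zeta]$. For fixed $n$ these sets increase with $\zeta$ modulo finite sets. We claim that they are not all in $\I(\A)$. If they were, the finite sets $\{M \in \A : |M \cap X_{n,\zeta}| = \omega\}$ would increase with $\zeta$, and so would be eventually constant. Then a single $Z \in \I(\A)$ would almost contain every $X_{n,\zeta}$. Put
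\[
Z' = \{k : (n,k) \in \dom(e) \text{ and } e(n,k) \notin Z\}.
\]
This set is almost disjoint from every $S_\zeta$. On the other hand, let $i+1 \in \Gamma$ be such that $A_{i+1} \cap Z$ is finite. By \eqref{eq:copy}, there are infinitely many $k \in E_i \setminus E_{i+1}$ with $(n,k) \in \dom(e)$. These pairs lie in $B_{i+1}$, so $e$ maps almost all of them into $A_{i+1}$. Hence $Z' \cap E_i$ is infinite. By \eqref{eq:finite} this holds for uncountably many $i$, and therefore for all $i$. This contradicts Lemma~\ref{lem:obstruction}(1), and the claim is proved.

We can thus fix one $\zeta$ such that $X_{n,\zeta} \notin \I(\A)$ for all $n$. By weak tightness, some $Z \in \I(\A)$ has infinite intersection with infinitely many $X_{n,\zeta}$. Lemma~\ref{lem:obstruction}(2) applies to $e^{-1}[Z]$, and shows that $e^{-1}[Z] \cap B_j$ is infinite for all large $j \in \Gamma$. By \eqref{eq:copy}, $Z \cap A_j$ is infinite for all these $j$. This contradicts \eqref{eq:finite}.
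\end{proof}

\begin{Cor}
It is consistent with ZFC that there are no weakly MAD families in $\BS$. In particular, it is consistent that there are no strongly MAD families.
\end{Cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:functions}.
\end{proof}

An eventually different family $\A$ is tight in the sense of \cite{FS} if the following holds. Suppose that $T_n \subset \omega^{<\omega}$, for $n \in \omega$, are pruned trees, and that the part of $T_n$ above any node is not almost covered by finitely many members of $\A$. Then there is $h \in \A$ such that each node of each $T_n$ lies on a branch of $T_n$ which agrees with $h$ infinitely often. Taking trees with a single branch, we see that such a family is strongly MAD. So we can answer Question~1 of \cite{FS}.

\begin{Cor}
It is consistent with ZFC that there are no tight eventually different families.
\begin{flushright}
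\qedsymbol
\end{flushright}
\end{Cor}

\begin{Remark}
The model of Theorem~\ref{thm:main} does contain a tight MAD family of subsets of $\omega$, of size $\aleph_1$. Start with a partition $\{N_j : j<\omega\} \in \V$ of $\omega$ into infinite sets. For infinite $j$, fix an enumeration $\langle i_n : n \in \omega\rangle \in \V$ of $j$. Let $N_j$ consist of the points of each $(j+1)$-interval $[m,m')$ which lie outside $N_{i_0} \cup \dots \cup N_{i_m}$. This gives an a.d.\ family. By Lemma~\ref{lem:levels}, any set outside the ideal it generates has infinite intersection with $N_j$ for all large $j$. So the family is tight. Thus the hypothesis about the ideal cannot be dropped in this model, and the existence of a tight family of sets does not imply that of a weakly MAD family of functions.
\end{Remark}

The ideal was used only to keep the ultrafilters $U_j$ disjoint from $\A$. We have not been able to do without it, and so the following question of Hru\v s\'ak and Garc\'ia Ferreira~\cite{HG} is not settled here.

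\begin{Question}
Does ZFC prove that there is a weakly tight MAD family of subsets of $\omega$?
\end{Question}

\end{document}
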